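\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\hx}{{\widehat{x}}}
\newcommand{\hy}{{\widehat{y}}}
\newcommand{\hz}{{\widehat{z}}}
\newcommand{\hw}{{\widehat{w}}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{\bf On the characterization of saddle measures}
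\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the Green current of an endomorphism of $\Pp^k$ of degree $d$.
We show that the measures of maximal entropy $p\log d$ outside the support
of $T^{p+1}$ are exactly those of the form $T^p\wedge S$ with $S$ an
invariant current, and that they have exactly $p$ positive Lyapunov
exponents.
\end{abstract}

\noindent Keywords: holomorphic dynamics, entropy, Lyapunov exponents,
Green current.\\
Classification: 32H50, 37F80, 37D25.

\section*{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pp^k$ of degree $d\ge2$. Its
Green current $T$ has continuous local potentials, so the powers $T^p$ are
well defined (see \cite{FS}, \cite{HP}, \cite{DS}). Their supports
$J_1\supset\dots\supset J_k$ are totally invariant; we set
$J_{k+1}=\emptyset$. J.-Y. Briend and J. Duval proved that $\mu=T^k$ is the
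only measure of maximal entropy and that its exponents are at least
$\frac12\log d$ (see \cite{BD1}, \cite{BD2}). Outside $J_{p+1}$ the entropy
is at most $p\log d$, by results of H. de Th\'elin and T.-C. Dinh (see
\cite{DT1}, \cite{Di}, and \cite{BBR} for a recent analogue). The purpose of
this article is to identify the measures which reach this bound and to
determine which of their exponents are positive.

In $\Pp^2$, de Th\'elin \cite{DT2} studied the measures $\nu=T\wedge S$,
where $S$ is a cluster value of $\frac1n\sum_{i<n}d^{-i}f^i_*[L]$ for a line
$L$. He showed that $h_\nu(f)\ge\log d$ and that the largest exponent is at
least $\frac12\log d$. His main theorem states that the smallest exponent is
non-positive almost everywhere outside $J_2$, \emph{provided that $\nu$ gives
no mass to algebraic curves}.

Much of the later work concerns attracting sets. Dinh \cite{Di} and
J. Taflin \cite{Ta} constructed on them measures $T^p\wedge S$ of maximal
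entropy $p\log d$, and Taflin showed that these have at least $p$ positive
exponents. Control of the other exponents has required additional
assumptions. For instance, in $\Pp^2$, the existence of a non-positive
exponent for every measure of entropy $\log d$ on the attracting set is
hypothesis $(H_2)$ in the work of S. Daurat \cite{Da}. The general
inequalities of de Th\'elin \cite{DT3} and C. Dupont \cite{Dup} force
exponents to be positive when the entropy is large, but do not bound the
remaining ones from above. Finally, R. Dujardin \cite{Duj} found $k-p$
non-expanded directions at almost every point of $J_p\setminus J_{p+1}$ for
the trace measure of $T^p$, which is not invariant.

For $1\le p\le k$, let $\Ical_p$ be the set of all positive closed currents
$S$ of bidimension $(p,p)$ and mass $1$ with $f_*S=d^pS$. For $S\in\Ical_p$,
the probability measure $T^p\wedge S$ is invariant. We write the Lyapunov
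exponents in decreasing order, $\chi_1\ge\dots\ge\chi_k\ge-\infty$. The two
lower bounds of \cite{DT2} hold in this generality:

\begin{theorem}\label{th1}
Let $S\in\Ical_p$. Almost every ergodic component of $T^p\wedge S$ has
entropy at least $p\log d$.
\end{theorem}

\begin{theorem}\label{th2}
Let $S\in\Ical_p$. Then $\chi_p(x)\ge\frac12\log d$ for
$T^p\wedge S$-almost every $x$.
\end{theorem}

Our main result is the following. It makes no assumption on the mass of
algebraic sets or on the integrability of the Jacobian.

\begin{theorem}\label{th3}
Let $\nu$ be an invariant probability measure with $\nu(J_{p+1})=0$. Then
$h_\nu(f)=p\log d$ if and only if $\nu=T^p\wedge S$ for some $S\in\Ical_p$.
In this case, $\nu$-almost everywhere,
$$\chi_1\ge\dots\ge\chi_p\ge\tfrac12\log d\qquad\text{and}\qquad
0\ge\chi_{p+1}\ge\dots\ge\chi_k .$$
\end{theorem}

\begin{corollary*}
\begin{enumerate}
\item For every $S\in\Ical_p$, the measure $T^p\wedge S$ has exactly $p$
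positive exponents at almost every point outside $J_{p+1}$.
\item An ergodic measure of entropy at least $p\log d$ with more than $p$
positive exponents is supported in $J_{p+1}$.
\item On an attracting set of topological entropy $p\log d$, every measure
of maximal entropy has exactly $p$ positive exponents.
\end{enumerate}
\end{corollary*}

For $k=2$, the first point removes the hypothesis on curves from the main
theorem of \cite{DT2}, and the third shows that Daurat's hypothesis $(H_2)$
always holds. The second point is the endpoint case of the entropy bound of
de Th\'elin and Dinh. Both bounds on the exponents in Theorem \ref{th3} are
attained, and the conclusion fails at smaller entropy (see Section
\ref{examples}). We do not decide whether the exponent $0$ can occur on an
attracting set.

The argument of \cite{DT2} compares the number $O(d^n)$ of inverse branches
outside $J_2$ with their mass, which is $o(d^{-n})$ when no curve is charged.
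In general this gain is not available. We show instead that, on an unstable
manifold, the pieces of depth $n$ have mass comparable to $d^{-pn}$. If this
manifold had dimension greater than $p$, the measure would then live on sets
of zero capacity relative to $T^p$, and this is incompatible with
$T^{p+1}=0$.

The text is organized as follows. Section \ref{entropy} proves Theorem
\ref{th1}. Sections \ref{pesin} and \ref{currents} contain the Pesin theory
and the estimates on currents that we need. Theorem \ref{th2} is proved in
Section \ref{lower} and Theorem \ref{th3} in Section \ref{upper}. Section
\ref{examples} gives examples, and an appendix recalls the graph transform.

\section{Metric entropy of the measures $T^p\wedge S$}\label{entropy}

\subsection{Notation}

Let $\omega$ be the Fubini--Study form of mass $1$ and $\dist$ its distance.
Put $\omega_n=f^{n*}\omega$ and $T_n=d^{-n}\omega_n$. We have $f^*T=d\,T$ and
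$$T_n=\omega+dd^cg_n,\qquad T=\omega+dd^cg,\qquad
\|g-g_n\|_\infty\le Cd^{-n},$$
with $g_n$ smooth. We write $\Bb$ for the unit ball and $\beta$ for the
Euclidean K\"ahler form, in any dimension.

We use two classical facts (see \cite{Dem}, Chapter III). Let $R$ be a
positive closed current of bidimension $(p,p)$ on $\Omega$ and let the $v_i$
be continuous psh functions. First, $dd^cv_1\wedge\dots\wedge dd^cv_j\wedge R$
is continuous under uniform convergence of the $v_i$ and weak convergence of
$R$. In particular $\{T^p\wedge S:S\in\Ical_p\}$ is compact and convex.
Second, the Chern--Levine--Nirenberg (CLN) inequality holds: for
$K\Subset\Omega$,
$$\int_K dd^cv_1\wedge\dots\wedge dd^cv_j\wedge\beta^{p-j}\wedge R
\le C_{K,\Omega}\prod_i\|v_i\|_\infty\int_\Omega\beta^p\wedge R .$$

Let $\tau_x:\Cc^k\to\Pp^k$ be the chart $z\mapsto[1:z]$ followed by a unitary
map, chosen measurably so that $\tau_x(0)=x$. Fix a Lipschitz constant
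$L\ge1$ of $f$ so large that $|\tau_{f(x)}^{-1}f\tau_x(z)|\le L|z|$ for all
$x$ and $|z|\le1/L$.

\subsection{Lower bound for the entropy}

The lower bound in \cite{DT2} follows E. Bedford and J. Smillie \cite{BS} and
relies on Yomdin's theorem. For an arbitrary current we replace that theorem
by a gluing of psh functions (for another pluripotential approach to
Yomdin's estimate, see \cite{DGV}).

Fix $N\ge1$ and put $M=2+N\log L$, $\eps=e^{-M}$ and
$F_x=\tau_{f^N(x)}^{-1}f^N\tau_x$.

\begin{lemma}\label{glue}
Let $v$ be continuous and psh on $\Bb$ with $0\le v\le A$. There is a
continuous psh function $v'$ on $\Bb$ with $0\le v'\le MA$ and
$v'=v\circ F_x$ on $\eps\Bb$.
\end{lemma}

\begin{proof}
The map $F_x$ sends $e^2\eps\Bb=L^{-N}\Bb$ into $\Bb$. The function
$w=A\log(|z|/\eps)$ is negative on $\eps\Bb$, at least $A$ outside
$e\eps\Bb$, and at most $MA$ on $\Bb$. Take $v'=\max(v\circ F_x,w)$ on
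$e^2\eps\Bb$ and $v'=w$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\nu=T^p\wedge S$ and consider the open set
$$\Omega_n(x)=\{y:\ f^{jN}(y)\in\tau_{f^{jN}(x)}(\eps\Bb)
\text{ for }0\le j<n\}.$$
In the chart centred at $f^{nN}(x)$, the current $T$ has a potential on $\Bb$
with values in $[0,A]$, where $A$ depends only on $f$. Applying Lemma
\ref{glue} $n$ times, backwards along the orbit, we get a psh function on
$\Bb$ with values in $[0,AM^n]$ which is a potential of
$\tau_x^*(f^{nN*}T)=d^{nN}\tau_x^*T$ on $\tau_x^{-1}\Omega_n(x)$. The CLN
inequality gives
$$\nu(\Omega_n(x))\le CM^{pn}d^{-pnN}.$$
The set $\Omega_n(x)$ contains a Bowen ball $B_{nN}(x,\eps')$ with $\eps'$
independent of $x$ and $n$. If $E$ is an invariant Borel set of positive
measure, the same estimate holds for the normalized restriction $\nu_E$, with
another constant. The Brin--Katok formula \cite{BK},
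$$h_{\nu_E}(f)=\int\sup_{\eps'>0}\liminf_n-\tfrac1n\log\nu_E(B_n(x,\eps'))
\,d\nu_E(x),$$
yields $h_{\nu_E}(f)\ge p\log d-\frac pN\log(2+N\log L)$. Letting
$N\to\infty$, we get $h_{\nu_E}(f)\ge p\log d$. Hence the invariant set of
points whose ergodic component has entropy less than $p\log d$ has measure
zero.
\end{proof}

\section{Some Pesin theory}\label{pesin}

Let $\nu$ be an invariant probability measure and $(\hX,\hf,\hnu)$ its
natural extension. Thus $\hX$ is the compact metrizable space of orbits
$\hx=(x_n)_{n\in\mathbb Z}$, the map $\hf$ is the shift, and $\pi(\hx)=x_0$.

\subsection{Lyapunov charts}\label{charts}

Let $0<a<b$ and let $Y\subset\hX$ be an invariant set on which $s$ exponents
are greater than $b$ and the others are less than $a$. On
$\Cc^s\times\Cc^{k-s}$ we use the norm $|(u,v)|=\max(|u|,|v|)$, and $Q(t)$ is
the closed ball of radius $t$ for this norm. For every $\gamma>0$ and almost
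every $\hx\in Y$ there are a chart $\Phi_\hx=\tau_{x_0}\circ C_\hx$, with
$C_\hx$ linear and invertible, and a number $\rho=\rho(\hx)\in(0,1)$, both
measurable in $\hx$, such that:
\begin{enumerate}
\item[(P1)] $e^{-\gamma}\le\rho(\hf\hx)/\rho(\hx)\le e^\gamma$;
\item[(P2)] $\rho|w-w'|\le\dist(\Phi_\hx(w),\Phi_\hx(w'))\le|w-w'|$ on
$Q(\rho)$, and $\Phi_\hx(Q(\rho))\supset\overline{B}(x_0,\rho^2)$;
\item[(P3)] on $Q(\rho)$, the map $F_\hx=\Phi_{\hf\hx}^{-1}f\Phi_\hx$ has the
form $(A^uu,A^cv)+R(u,v)$, where $\|(A^u)^{-1}\|\le e^{-b}$,
$\|A^c\|\le e^a$, $R(0)=0$ and $R$ is $\gamma$-Lipschitz.
\end{enumerate}
These charts are due to S. Newhouse (see \cite{N}, Theorem 2.3, and
\cite{Dup}, Section 6). They come from the Oseledets splitting
$E^u\oplus E^c$, which exists for non-invertible derivatives \cite{FLQ}, and
from the norms $\sum_{n\ge0}e^{2bn}|Df^{-n}u|^2$ on $E^u$ and
$\sum_{n\ge0}e^{-2an}|Df^nv|^2$ on $E^c$. The derivative is inverted only on
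$E^u$, so exponents equal to $-\infty$ are allowed.

\subsection{Unstable plaques}\label{plaques}

In the rest of this section $\nu$ is ergodic and has $m\ge1$ positive
exponents. Fix $0<\lambda<b<\chi_m$ and take the charts above with $s=m$,
$a=\gamma$ and $\gamma$ small. The graph transform (see the appendix) gives
holomorphic $1$-Lipschitz graphs
$\Gamma_\hx=\{(u,\varphi_\hx(u)):|u|\le\rho(\hx)\}$ through $0$ such that:
\begin{enumerate}
\item[(G1)] $F_\hx(\Gamma_\hx)\supset\Gamma_{\hf\hx}$, and $F_\hx$ multiplies
distances on $\Gamma_\hx$ by at least $e^\lambda$;
\item[(G2)] if $w\in Q(\rho(\hx))$ and $F_\hx(w)\in Q(\rho(\hf\hx))$, passing
from $w$ to $F_\hx(w)$ multiplies the vertical distance $|v-\varphi(u)|$ to
the graph by at most $e^{3\gamma}$.
\end{enumerate}
We measure distances along unstable manifolds by
$$D(\hx,\hy)=\sup_{i\ge0}e^{\lambda i}\dist(x_{-i},y_{-i})\in[0,+\infty].$$
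This function is lower semicontinuous. For $D$, the map $\hf$ is Lipschitz
and $\hf^{-1}$ is $e^{-\lambda}$-Lipschitz. Open balls for $D$ are denoted by
$B_D$.

By (G1), the point $\Phi_\hx(u,\varphi_\hx(u))$ has a unique history $\hy(u)$
lying on the graphs $\Gamma_{\hf^{-i}\hx}$, and
\begin{equation}\label{bilip0}
\rho(\hx)|u-u'|\le\dist(y_0(u),y_0(u'))\le D(\hy(u),\hy(u'))\le|u-u'|.
\end{equation}
Every $\hy\in B_D(\hx,\rho(\hx)^2)$ is of this form. Indeed $y_{-i}$ stays in
the charts, its vertical distance to the graph is at most
$2e^{(\gamma-\lambda)i}$, and (G2) forces all these distances to vanish when
$4\gamma<\lambda$.

Fix one value of $\gamma$ and put $\hpsi_\hx(u)=\hy(t(\hx)u)$ and
$\psi_\hx=\pi\circ\hpsi_\hx$ for $u\in\Bb\subset\Cc^m$, where
$0<t(\hx)\le\rho(\hx)/2$ is measurable. Then $\psi_\hx$ is a holomorphic
embedding and, with $\kappa=\kappa(\hx)=2/(\rho(\hx)t(\hx))$,
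\begin{equation}\label{bilip}
\begin{gathered}
\kappa^{-1}|u-u'|\le\dist(\psi_\hx(u),\psi_\hx(u'))\le
D(\hpsi_\hx(u),\hpsi_\hx(u'))\le|u-u'|,\\
B_D(\hx,1/\kappa)\subset\hpsi_\hx(\tfrac12\Bb).
\end{gathered}
\end{equation}
If $\hf^{-j}\hpsi_\hy(r\Bb)\subset\hpsi_\hx(\Bb)$, the map
$\iota=\hpsi_\hx^{-1}\hf^{-j}\hpsi_\hy:r\Bb\to\Bb$ is holomorphic and
satisfies $f^j\psi_\hx\iota=\psi_\hy$. It is therefore injective, and its
image is open, of diameter at most $2\kappa(\hx)e^{-\lambda j}$. We call
$\iota$ a \emph{branch of depth $j$}.

Let $q\in\{0,\dots,m\}$ be the largest integer such that
$0\in\supp(\psi_\hx^*T)^q$. It does not depend on $t(\hx)$. Using a branch of
depth $1$ and $f^*T=d\,T$, we see that it is invariant, hence constant almost
everywhere. We choose $t(\hx)$ so small that
\begin{equation}\label{vanish}
(\psi_\hx^*T)^{q+1}=0\quad\text{on }\Bb .
\end{equation}

\begin{lemma}\label{slice}
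If $\nu(J_{p+1})=0$, then $q\le p$.
\end{lemma}

\begin{proof}
We may assume $m>p$. Near $x_0\notin J_{p+1}$, take coordinates $(u,v)$ in
which the plaque is $\{v=0\}$. The measures
$(T|_{v=c})^{p+1}\wedge\beta^{m-p-1}$ depend continuously on $c$, because the
potential of $T$ is continuous. Their integral in $c$ is a component of
$T^{p+1}$, as one sees by regularizing the potential. So they all vanish.
\end{proof}

\subsection{An unstable partition}

We follow the construction of F. Ledrappier and J.-M. Strelcyn \cite{LS}. Let
$\Lambda$ be a compact set of positive measure on which the plaques are
defined and $\kappa\le\kappa_0$, and put $r_1=1/\kappa_0$. Choose a ball
$U\subset\Pp^k$ of radius at most $r_1/(16\kappa_0)$ such that
$\hnu(\Lambda\cap\pi^{-1}U)>0$ and
\begin{equation}\label{BC}
\sum_n\nu\{x:\dist(x,\partial U)<e^{-\lambda n}\}<\infty .
\end{equation}
By Fubini's theorem, \eqref{BC} holds for almost every radius.

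For $\hw\in\Lambda\cap\pi^{-1}\overline U$, put
$\Delta(\hw)=B_D(\hw,r_1)\cap\pi^{-1}\overline U$. By \eqref{bilip}, this set
has $D$-diameter at most $r_1/8$. Two such sets are therefore equal or
disjoint. Their union $\Sigma$ is compact, and they are the classes of the
closed relation $D\le r_1/8$ on $\Sigma$. Together with $\hX\setminus\Sigma$,
they form a measurable partition $\zeta$. Put
$$\xi=\bigvee_{n\ge0}\hf^n\zeta,\qquad\xi_n=\hf^{-n}\xi .$$
The partitions $\xi_n$ increase with $n$. The set $\Sigma$ is a union of atoms
of $\xi$, each contained in some $\Delta(\hw)$. Since almost every orbit
visits $\Sigma$ infinitely often, the $D$-diameter of $\xi_n(\hx)$ tends to
$0$, and $\xi_n$ increases to the partition into points.

If $D(\hx,\hy)<\min(r_1/2,\dist(x_0,\partial U))$, then
$\zeta(\hx)=\zeta(\hy)$. Hence
\begin{equation}\label{open}
\xi(\hx)\supset B_D(\hx,r(\hx)),\qquad
r(\hx)=\inf_{n\ge0}e^{\lambda n}\min(r_1/2,\dist(x_{-n},\partial U)),
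\end{equation}
and $r>0$ almost everywhere by \eqref{BC} and the Borel--Cantelli lemma.

\subsection{Entropy along the plaques}

\begin{proposition}\label{LY}
We have $h_\nu(f)\le H(\xi_1\,|\,\xi)$.
\end{proposition}

For diffeomorphisms this is due to F. Ledrappier and L.-S. Young \cite{LY}.
We give a proof, since here the exponents $0$ and $-\infty$ may both occur.
For a partition $\Pcal$, write $\Pcal^j=\bigvee_{0\le l<j}\hf^{-l}\Pcal$.

\begin{lemma}\label{shadow}
Let $\eps>0$. There are a countable partition $\Pcal$ of finite entropy and
measurable functions $\rho_\eps>0$ and $n_0<\infty$ with the following
property for almost every $\hx$. If $n\ge n_0(\hx)$, $1\le j\le n$,
$\hy\in\Pcal^j(\hx)$ and $\dist(x_0,y_0)\le e^{-\eps n}$, then there is
$\hz\in\hX$ with
$$D(\hf^j\hx,\hf^j\hz)\le\frac{\dist(x_j,y_j)}{\rho_\eps(\hf^j\hx)},\qquad
\dist(y_l,z_l)\le\frac1n\quad(0\le l\le j).$$
\end{lemma}

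\begin{proof}
Take new charts with $\gamma<\eps/4$ and let $\rho_\eps=\rho$ be their size.
The partition is that of R. Ma\~n\'e \cite{Ma}. Choose $\rho_0$ such that
$P=\{\rho\ge\rho_0\}$ has positive measure. Cut the set of points of $P$ with
return time $t$ into at most $C^t$ pieces whose projections have diameter at
most $\rho_0^2(e^{2\gamma}L)^{-t}$, and add the piece $\hX\setminus P$. The
return time is integrable, so this partition $\Pcal$ has finite entropy. By
(P1), we have $\dist(x_l,y_l)\le\rho(\hf^l\hx)^2$ for $0\le l\le j$; before
the first visit of $\hx$ to $P$, this is ensured by taking $n_0(\hx)$ large.

So $y_l$ has coordinates $(u_l,v_l)$ in the chart of $\hf^l\hx$. By (G2), its
vertical distance to the graph is at most
$\delta=2\rho(\hx)^{-1}e^{(3\gamma-\eps)n}$. Let $\hf^j\hz$ be the history of
the point of $\Gamma_{\hf^j\hx}$ above $u_j$. The first estimate follows from
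\eqref{bilip0} and (P2). Let $\alpha_l$ be the distance between the first
coordinates of $y_l$ and $z_l$. Then $\alpha_j=0$, and (P3) gives
$\alpha_l\le e^{-b}(\alpha_{l+1}+\gamma(\alpha_l+\delta))$. Since
$e^{-b}(1+2\gamma)\le1$, descending induction gives $\alpha_l\le\delta$. Thus
$\dist(y_l,z_l)\le2\delta$, which is at most $1/n$ if $n_0(\hx)$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LY}]
Fix $\eps>0$ and refine the partition of the lemma so that
$h(\hf,\Pcal)\ge h_\nu(f)-\eps$. Let $c(\delta)$ be the supremum of
$\int_E-\log\hnu(\Pcal(\hx))\,d\hnu$ over the sets $E$ of measure at most
$2\delta$. It tends to $0$ with $\delta$, and it bounds
$\hnu(E)H_{\hnu_E}(\Pcal)$ for such sets.

Fix $\delta>0$ and choose $r_0>0$ with
$\hnu\{r>r_0,\ \rho_\eps>r_0\}>1-\delta$. Let $\Pcal'$ be a finite partition
whose pieces have projections of diameter at most $r_0^2$. Now fix $\ell\ge1$.
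There is a finite partition $\Ecal$ into Borel unions of atoms of $\xi$ such
that $H(\Pcal^\ell|\Ecal)\le H(\Pcal^\ell|\xi)+1$. Choose
$Z\subset\{r>r_0,\ \rho_\eps>r_0\}$ of measure greater than $1-\delta$ such
that $Z\cap E$ is compact for each $E\in\Ecal$. The set
$$Z_E=\{\hz:\ D(\hx,\hz)\le r_0\text{ for some }\hx\in Z\cap E\}$$
is compact, and it is contained in $E$ by \eqref{open}. It is therefore at
positive distance from $Z\setminus E$ for a metric defining the topology of
$\hX$.

Let $n$ be a large multiple of $\ell$, so that $\hnu\{n_0\le n\}>1-\delta$.
Let $\mathcal C$ be a partition into $O(e^{2k\eps n})$ sets whose projections
have diameter at most $e^{-\eps n}$. Put
$$\mathcal A_j=\mathcal C\vee\Pcal^j\vee\hf^{-j}\Pcal',\qquad
\Omega_j=\{n_0\le n\}\cap\hf^{-j}Z .$$
Suppose that $\hx,\hy\in\Omega_j$ lie in one atom of $\mathcal A_j$, and let
$E=\Ecal(\hf^j\hx)$. The lemma gives a point $\hf^j\hz\in Z_E$, which is as
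close as we wish to $\hf^j\hy\in Z$ when $j$ and $n$ are large. So there is
$j_0$, independent of $n$, such that $\hf^j\hy\in E$ if $j_0\le j\le n$. In
other words, on $\Omega_j$ the partition $\mathcal A_j$ determines
$\hf^{-j}\Ecal$. Conditioning on $\Omega_j$ and its complement, we get
$$H(\hf^{-j}\Pcal^\ell\,|\,\mathcal A_j)\le
\log2+H(\Pcal^\ell|\Ecal)+\ell\,c(\delta).$$
On the other hand, with $j$ running over the multiples of $\ell$ in $[0,n)$,
$$H(\Pcal^n)\le H(\mathcal C)+\sum_j\big(H(\Pcal')+
H(\hf^{-j}\Pcal^\ell\,|\,\mathcal A_j)\big).$$
Dividing by $n$ and letting $n\to\infty$, we obtain
$$h_\nu(f)-\eps\le2k\eps+c(\delta)+
\frac{H(\Pcal')+2+H(\Pcal^\ell|\xi)}{\ell}.$$
Finally, for every $i$ we have
$H(\Pcal^\ell|\xi)\le(\ell+i)H(\xi_1|\xi)+\ell H(\Pcal|\xi_i)$, and
$H(\Pcal|\xi_i)\to0$. We conclude by letting $\ell\to\infty$, then
$i\to\infty$, $\delta\to0$ and $\eps\to0$.
\end{proof}

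\section{Currents on the plaques}\label{currents}

In this section $\Bb$ is the unit ball of $\Cc^m$ and $\psi:\Bb\to\Pp^k$ is
holomorphic. If $\psi$ is $1$-Lipschitz, then
$\psi^*T\le dd^c(C|u|^2+g\circ\psi)$ with $C$ universal, and likewise for
$T_n$. By the CLN inequality, wedge products of $\psi^*T$, $\psi^*T_n$ and
$\beta$ then have locally bounded mass, uniformly in $n$ and $\psi$.

\subsection{An energy inequality}

The next lemma is an inequality of Caccioppoli type. The point is that its
constant $C_g=\exp(\max g-\min g)$ does not depend on $\psi$.

\begin{lemma}\label{cacc}
Let $\Theta$ be a positive closed current of bidimension $(1,1)$ on $\Bb$ with
$\psi^*T\wedge\Theta=0$. For every real $\theta\in C_c^\infty(\Bb)$,
$$\int\theta^2\,\psi^*\omega\wedge\Theta\le
C_g\int d\theta\wedge d^c\theta\wedge\Theta .$$
\end{lemma}

\begin{proof}
Put $v=-g_l\circ\psi$, so that $dd^cv=\psi^*\omega-\psi^*T_l$. By Stokes'
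formula and the Cauchy--Schwarz inequality,
\begin{align*}
\int\theta^2e^vdd^cv\wedge\Theta
&=-\int\theta^2e^vdv\wedge d^cv\wedge\Theta
-2\int\theta e^vd\theta\wedge d^cv\wedge\Theta\\
&\le\int e^vd\theta\wedge d^c\theta\wedge\Theta .
\end{align*}
As $l\to\infty$, $v$ tends uniformly to $-g\circ\psi$ and the positive measures
$\psi^*T_l\wedge\Theta$ tend to $0$. The inequality follows.
\end{proof}

\begin{lemma}\label{mass}
Suppose that $\psi$ is $1$-Lipschitz and $(\psi^*T)^{q+1}=0$. For
$0\le i\le m-q$, $n\ge0$ and $t<1$,
$$\int_{t\Bb}\psi^*(T^q\wedge\omega_n^i)\wedge\beta^{m-q-i}\le C(t),$$
where $C(t)$ is independent of $n$ and $\psi$.
\end{lemma}

\begin{proof}
The case $i=0$ was noted above. To pass from $i$ to $i+1$, apply Lemma
\ref{cacc} to the map $f^n\psi$, the current
$\Theta=\psi^*(T^q\wedge\omega_n^i)\wedge\beta^{m-q-i-1}$, and a fixed cut-off
function equal to $1$ on $t\Bb$. This is allowed since
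$(f^n\psi)^*T\wedge\Theta=d^n\psi^*T\wedge\Theta=0$.
\end{proof}

\subsection{Images of a plaque}

The following construction goes back to Bedford and Smillie (see \cite{BS},
and \cite{Di} for endomorphisms).

\begin{lemma}\label{push}
Let $\psi$ be $1$-Lipschitz and $0\le\theta\in C_c^\infty(\Bb)$. The currents
$S_j=d^{-mj}(f^j\psi)_*(\theta[\Bb])$ have bounded mass. If
$\frac1n\sum_{j<n}S_j$ tends to $S$ along a subsequence, then $S$ is positive
and closed, $f_*S=d^mS$, and along the same subsequence
$$\frac1n\sum_{j<n}f^j_*\psi_*\big(\theta(\psi^*T)^m\big)
\longrightarrow T^m\wedge S .$$
\end{lemma}

\begin{proof}
The mass of $S_j$ is $\int\theta(\psi^*T_j)^m$, which is bounded. Since
$f_*S_j=d^mS_{j+1}$, we have $f_*S=d^mS$. For a test form $\alpha$ of degree
$2m-1$, the Cauchy--Schwarz inequality gives
$$|\langle dS_j,\alpha\rangle|\le Cd^{-mj}
\Big(\int d\theta\wedge d^c\theta\wedge\psi^*\omega_j^{m-1}\Big)^{1/2}
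\Big(\int_{\supp\theta}\psi^*\omega_j^m\Big)^{1/2}=O(d^{-j/2}).$$
So $S$ is closed. For a smooth real function $\phi$, put
$\phi_j=\theta\cdot\phi\circ f^j\psi$. Then
$\langle S_j,\phi T_l^m\rangle=\int\phi_j(\psi^*T_{l+j})^m$. Moreover
$\pm dd^c\phi_j\le C(\beta+d^j\psi^*T_j)$, and
$$T^m-T_{l+j}^m=dd^c(g-g_{l+j})\wedge\sum_{i<m}T^i\wedge T_{l+j}^{m-1-i}.$$
Integrating by parts, we get
$$\Big|\langle S_j,\phi T_l^m\rangle-\int\phi_j(\psi^*T)^m\Big|
\le Cd^{-l-j}d^j=Cd^{-l}.$$
We average over $j$, pass to the limit along the subsequence, and let
$l\to\infty$.
\end{proof}

\section{Lower bound for the $p$ largest exponents}\label{lower}

We prove Theorem \ref{th2}. The idea is that, if fewer than $p$ directions are
expanded at the rate $\sqrt d$, the CLN inequality in suitably shaped boxes
leaves too little room for the mass of $\nu=T^p\wedge S$.

Suppose that $\chi_p<\frac12\log d$ on a set of positive measure. Then there
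are $s<p$ and $0<a<b<\frac12\log d$ such that the set $Y$ of Section
\ref{charts} has positive measure. Fix $\lambda\in(a,b)$ and
$\gamma\le\lambda/2$ with $e^{\lambda-b}+\gamma<1$ and
$e^{a-\lambda}+\gamma<1$. Choose $\rho_0$ small, so that
$P=Y\cap\{\rho\ge\rho_0\}$ has measure at least $\frac23\hnu(Y)$, and put
$r=\rho_0^2$. Below, constants do not depend on $n$.

\subsection{Construction of the boxes}

Let $V(x,t)$ be the open ball of radius $t$ for the distance
$$D_n(y,y')=\max_{0\le j\le n}e^{\lambda(n-j)}\dist(f^j(y),f^j(y')).$$
Let $\hx\in P\cap\hf^{-n}P$ and $x=x_0$. For $y\in V(x,r)$ and $0\le j\le n$,
(P1) and (P2) show that $f^j(y)$ has coordinates $w_j=(u_j,v_j)$ in the chart
of $\hf^j\hx$. Given two such points $y,y'$, put
$M=\max_je^{\lambda(n-j)}|w_j-w_j'|$. By (P3), for $0\le j<n$,
$$e^{\lambda(n-j)}|u_j-u_j'|\le(e^{\lambda-b}+\gamma)M,\qquad
e^{\lambda(n-j-1)}|v_{j+1}-v_{j+1}'|\le(e^{a-\lambda}+\gamma)M.$$
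Therefore $M=\max(|u_n-u_n'|,e^{\lambda n}|v_0-v_0'|)$. By (P2), the
holomorphic map $H=(u_n,e^{\lambda n}v_0):V(x,r)\to\Cc^k$ satisfies
\begin{equation}\label{H}
D_n(y,y')\le|H(y)-H(y')|\le\rho_0^{-1}D_n(y,y').
\end{equation}
So $H$ is injective and open, with $H(x)=0$. By \eqref{H} it is proper over the
interior of $Q(r)$, which is thus contained in its image. Moreover
$V(x,\rho_0r/4)\subset H^{-1}Q(r/4)$ and
$H^{-1}(\operatorname{int}Q(r/2))\subset V(x,r/2)$.

\subsection{Proof of Theorem \ref{th2}}

On $V(x,r)$, the current $d^nT=f^{n*}T$ has a uniformly bounded potential. We
apply the CLN inequality in the coordinates $H$, between $Q(r/4)$ and the
interior of $Q(r/2)$. We have
$H^*\beta=u_n^*\beta+e^{2\lambda n}v_0^*\beta$, with $(u_n^*\beta)^{s+1}=0$,
$u_n^*\beta\le C\omega_n$ and $v_0^*\beta\le C\omega$. Hence
$$d^{pn}\nu(V(x,\rho_0r/4))\le C\sum_{i\le s}e^{2\lambda n(p-i)}
\int_{V(x,r/2)}\omega_n^i\wedge\omega^{p-i}\wedge S .$$
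Let $x$ run over a maximal $(\rho_0r/4)$-separated subset of
$\pi(P\cap\hf^{-n}P)$ for $D_n$. The balls $V(x,\rho_0r/4)$ cover a set of
measure at least $\hnu(Y)/3$. The balls $V(x,r/2)$ have bounded overlap: the
centres of those which meet $V(x,r/2)$ lie in $V(x,r)$, and $H$ maps them to a
$(\rho_0r/4)$-separated subset of $Q(r/\rho_0)$. The total mass of
$\omega_n^i\wedge\omega^{p-i}\wedge S$ is $d^{in}$, so summing gives
$$\hnu(Y)\le C\sum_{i\le s}(e^{2\lambda}/d)^{n(p-i)} .$$
The right side tends to $0$, since $s<p$ and $e^{2\lambda}<d$. This
contradiction proves the theorem. \qed

\section{Upper bound for the other exponents}\label{upper}

Theorem \ref{th3} will follow from a statement on unstable manifolds in which
the Julia sets do not appear. We return to the notation of Section
\ref{pesin}.

\begin{theorem}\label{leaf}
Let $\nu$ be ergodic with $m\ge1$ positive exponents, and let $q\le m$ be the
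integer defined in Section \ref{plaques}. Then $h_\nu(f)\le q\log d$. If
equality holds, then $q=m$ and $\nu=T^m\wedge S$ for some $S\in\Ical_m$.
\end{theorem}

The proof has four steps. We first count the atoms of $\xi_n$. We deduce the
inequality and, in the case of equality, the mass of the atoms. We then rule
out $q<m$ by a capacity argument, and finally we construct $S$.

\subsection{Upper bound for the number of good atoms}

By the definition of $q$, there are $t_0\in(0,1)$ and $c_0>0$ such that
$$G=\Big\{\hy:\ r(\hy)>t_0,\quad
\int_{t_0\Bb}\psi_\hy^*(T^q\wedge\omega^{m-q})\ge c_0\Big\}$$
has positive measure. An atom $A$ of $\xi_n$ is \emph{good} if $\hf^nA$ meets
$G$.

Let $\hw\in\Lambda$. We identify $\hpsi_\hw(\Bb)$ with $\Bb$ and put
$\sigma_n=\psi_\hw^*(T^q\wedge\omega_n^{m-q})$. For a branch $\iota$ of depth
$j\le n$, with $f^j\psi_\hw\iota=\psi_\hy$, we have
\begin{equation}\label{scale}
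\iota^*\psi_\hw^*(T^q\wedge\omega_n^i)=
d^{-qj}\,\psi_\hy^*(T^q\wedge\omega_{n-j}^i).
\end{equation}
By \eqref{bilip} and \eqref{open}, a good atom $A\subset\Delta(\hw)$ of $\xi_n$
contains $\hf^{-n}\hpsi_\hy(t_0\Bb)$ for some $\hy\in G$. Therefore
\begin{equation}\label{good}
\sigma_n(A)\ge c_0d^{-qn}.
\end{equation}
Now $\Delta(\hw)\subset\frac12\Bb$, and $\sigma_n(\frac12\Bb)$ is bounded by
\eqref{vanish} and Lemma \ref{mass}. So the number $N_n(\hx)$ of good atoms of
$\xi_n$ in $\xi(\hx)$ is $O(d^{qn})$ for $\hx\in\Sigma$. Since
$N_n(\hx)\le N_{n+l}(\hf^{-l}\hx)$ and almost every point has visited $\Sigma$
in the past, we get
\begin{equation}\label{count}
\sup_nd^{-qn}N_n(\hx)<\infty\quad\text{almost everywhere.}
\end{equation}

\subsection{The mass of the atoms}

Let $\hnu_\hx$ be the conditional measure on $\xi(\hx)$ and
$I(\hx)=-\log\hnu_\hx(\xi_1(\hx))$, so that $H(\xi_1|\xi)=\int I\,d\hnu$.
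Almost every atom of $\xi$ is separable for $D$, and almost every point is
$D$-interior to its atom of $\xi_1$. Hence $\hnu_\hx$ is carried by countably
many atoms of $\xi_1$, and $I$ is finite almost everywhere. By invariance,
$\hnu_\hx(\xi_n(\hx))=\exp(-\sum_{j<n}I(\hf^j\hx))$.

\begin{proposition}\label{gibbs}
We have $h_\nu(f)\le q\log d$. In the case of equality, there is a measurable
function $W$ with values in $(0,\infty)$, constant on the atoms of $\xi$, such
that for almost every $\hx$ and every $n$,
\begin{equation}\label{gibbseq}
\hnu_\hx(\xi_n(\hx))=d^{-qn}\,\frac{W(\hf^n\hx)}{W(\hx)} .
\end{equation}
\end{proposition}

\begin{proof}
We use generating functions, as in the recurrence theory of non-negative
matrices \cite{VJ}. For $\phi\ge0$ constant on the atoms of $\xi$, put
$\Lcal\phi(\hx)=d^{-q}\int e^I\,\phi\circ\hf\,d\hnu_\hx$. Then
$$\Lcal^n\phi(\hx)=d^{-qn}\sum_A\phi(\hf^nA),$$
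where $A$ runs over the atoms of $\xi_n$ with $\hnu_\hx(A)>0$.

Suppose that $0<\phi<\infty$, $0<z\le1$ and $z\Lcal\phi\le\phi$. The function
$Y=zd^{-q}e^I\phi\circ\hf/\phi$ has conditional mean $z\Lcal\phi/\phi\le1$.
Since $I\ge0$, the coboundary $\log\phi\circ\hf-\log\phi$ is bounded above by
$Y$ plus a constant. A coboundary with integrable positive part is integrable,
with integral zero (\cite{LS}, Proposition 2.2). It follows that $I$ is
integrable and that
\begin{equation}\label{jensen}
\log z-q\log d+H(\xi_1|\xi)=\int\log Y\,d\hnu\le\int(Y-1)\,d\hnu
=\int\Big(\frac{z\Lcal\phi}{\phi}-1\Big)d\hnu .
\end{equation}

Let $G'=\{\hx:\hnu_\hx(G)>0\}$ and, for $\frac12\le z<1$,
$$W_z=(1-z)\sum_{n\ge0}z^n\Lcal^n1_{G'} .$$
Since $\Lcal^n1_{G'}\le d^{-qn}N_n$, \eqref{count} shows that the $W_z$ are
dominated by one function which is finite almost everywhere. They are
positive, since almost every orbit visits $G'$, and
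$z\Lcal W_z=W_z-(1-z)1_{G'}$. So \eqref{jensen} gives
$$H(\xi_1|\xi)+(1-z)\int_{G'}\frac{d\hnu}{W_z}\le q\log d-\log z .$$
Letting $z\to1$ and using Proposition \ref{LY}, we get
$h_\nu(f)\le H(\xi_1|\xi)\le q\log d$.

If $h_\nu(f)=q\log d$, the same inequality gives
$\int_{G'}W_z^{-1}d\hnu\le-\log z/(1-z)\le2$. By domination and Mazur's lemma,
there are $z_i\to1$ and convex combinations $W^{(i)}$ of the $W_z$ with
$z\ge z_i$ which converge almost everywhere to a finite function $W$. We have
$z_i\Lcal W^{(i)}\le W^{(i)}$ and, by convexity,
$\int_{G'}1/W^{(i)}\,d\hnu\le2$. Fatou's lemma gives $\Lcal W\le W$ and $W>0$
on $G'$. As $W\ge\Lcal^nW$ for all $n$, we have $W>0$ almost everywhere.

Apply \eqref{jensen} with $\phi=W$ and $z=1$. The left side is zero and the
right side is non-positive. So $\log Y=Y-1$, that is $Y=1$, almost everywhere.
This is \eqref{gibbseq} for $n=1$, and the general case follows.
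\end{proof}

From now on we assume $h_\nu(f)=q\log d$. Choose $c>0$ such that
$$\Sigma_c=\Sigma\cap\{W\ge c\}\qquad\text{and}\qquad G_c=G\cap\{W\le1/c\}$$
have positive measure. Fix a typical atom $A\subset\Delta(\hw)$ of $\xi$, with
conditional measure $\nu_A$. Then $\nu_A$-almost every point satisfies
\eqref{gibbseq} with this measure, as well as Birkhoff's theorem for
$\Sigma_c$, for $G_c$ and for continuous functions. We write $\psi=\psi_\hw$
and regard $\nu_A$ as a measure on $\frac12\Bb$. For such a point $\hy$,
\begin{align}
\nu_A(\xi_n(\hy))&\ge c_1d^{-qn}\quad\text{if }\hf^n\hy\in\Sigma_c,\label{low}\\
\nu_A(\xi_n(\hy))&\le c_2d^{-qn}\quad\text{if }\hf^n\hy\in G_c,\label{up}
\end{align}
where $c_1=c/W(A)$ and $c_2=1/(cW(A))$.

\subsection{The case $q<m$ is impossible}

Suppose $q<m$. Let $K\subset A$ be a compact set of typical points with
$\nu_A(K)>0$. For $\theta\in C_c^\infty(\Bb)$, define the energy
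$$E_n(\theta)=\int d\theta\wedge d^c\theta\wedge
\psi^*(T^q\wedge\omega_n^{m-q-1}).$$
We first use \eqref{low} to surround $K$ by cut-off functions of small energy.
This is modelled on the classical proof that a set of finite Hausdorff measure
in the critical dimension has zero capacity (see \cite{EG}, Section 4.7).

\begin{lemma}\label{cutoff}
There is a constant $C_1$ such that, for every neighbourhood $V$ of $K$ in
$\Bb$, there is $\theta\in C_c^\infty(V)$, equal to $1$ near $K$, with
$E_n(\theta)\le C_1$ for all large $n$.
\end{lemma}

\begin{proof}
Fix $j_0$ large. For $\hy\in K$, let $j(\hy)$ be the first $j\ge j_0$ with
$\hf^j\hy\in\Sigma_c$. Since $\Sigma_c$ is a union of atoms of $\xi$, the atoms
$\xi_{j(\hy)}(\hy)$ are equal or disjoint. Call them $A_i$, and their depths
$j_i$. By \eqref{low},
$$\sum_id^{-qj_i}\le1/c_1 .$$
Each $\hf^{j_i}A_i$ lies in $\hpsi_{\hw_i}(\frac12\Bb)$ for some
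$\hw_i\in\Lambda$. The set $\hf^{-j_i}\hpsi_{\hw_i}(\Bb)$ meets $K$ and has
$D$-diameter at most $2e^{-\lambda j_0}$. For $j_0$ large it lies in
$B_D(\hw,r_1)$ and in $V$. It thus defines a branch $\iota_i:\Bb\to V$ of depth
$j_i$, with $A_i\subset\iota_i(\frac12\Bb)$. We keep finitely many indices,
such that the open sets $\iota_i(\frac12\Bb)$ cover $K$.

Fix $\theta_*\in C_c^\infty(\Bb)$ equal to $1$ on $\frac12\Bb$, and extend
$\theta_i=\theta_*\circ\iota_i^{-1}$ by zero. By \eqref{scale} and Lemma
\ref{mass}, $E_n(\theta_i)\le Cd^{-qj_i}$ for $n\ge j_i$, where $C$ depends only
on $f$ and $\theta_*$. Let $\eta$ be a smooth function which vanishes near $0$,
equals $1$ on $[1,\infty)$, and satisfies $|\eta'|\le2$. Put
$\theta=\eta\big((\sum\theta_i^2)^{1/2}\big)$. By the Cauchy--Schwarz
inequality, $d\theta\wedge d^c\theta\le4\sum d\theta_i\wedge d^c\theta_i$. So
$E_n(\theta)\le4C/c_1$ for large $n$.
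\end{proof}

Fix $N\ge1$. Apply the lemma $N$ times, each time inside an open neighbourhood
of $K$ on which the previous function equals $1$. The differentials of these
functions have disjoint supports. Their average $\theta$ therefore equals $1$
on a neighbourhood $V$ of $K$ and satisfies $E_n(\theta)\le C_1/N$ for large
$n$. By \eqref{vanish}, Lemma \ref{cacc} applies to the map $f^n\psi$ and the
current $\psi^*(T^q\wedge\omega_n^{m-q-1})$. It gives
\begin{equation}\label{small}
\limsup_n\sigma_n(V)\le C_gC_1/N .
\end{equation}

We now use \eqref{up} to bound the same quantity from below. By Birkhoff's
theorem and dominated convergence, there are infinitely many $n$ with
$$\nu_A(K\cap\hf^{-n}G_c)\ge c_3:=\tfrac12\nu_A(K)\hnu(G_c).$$
For such $n$, the set $K\cap\hf^{-n}G_c$ meets at least $c_3d^{qn}/c_2$ atoms
of $\xi_n$. If $\hy$ is a point of this set, its atom contains
$\hf^{-n}\hpsi_{\hf^n\hy}(t_0\Bb)$. This subset has $\sigma_n$-mass at least
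$c_0d^{-qn}$, contains $\hy$, and has diameter at most
$2\kappa_0e^{-\lambda n}$, so it lies in $V$ when $n$ is large. Hence
$$\limsup_n\sigma_n(V)\ge c_0c_3/c_2 .$$
The right side does not depend on $N$, which contradicts \eqref{small}. Thus
$q=m$.

\subsection{Construction of the current}

Now $\sigma_n=(\psi^*T)^m$ does not depend on $n$; we call it $\sigma$. We
compare it with $\nu_A$, in the spirit of \cite{BLS}. For $\nu_A$-almost every
$\hy$, \eqref{good} and \eqref{up} give
$$\nu_A(\xi_n(\hy))\le(c_2/c_0)\,\sigma(\xi_n(\hy))$$
for infinitely many $n$. These atoms shrink to $\hy$, and any two atoms are
nested or disjoint. Up to a $\nu_A$-null set, every open set is therefore a
countable disjoint union of such atoms. It follows that
$\nu_A\le(c_2/c_0)\sigma$.

Given $\eps>0$, we can thus find $0\le\theta\in C_c^\infty(\Bb)$ such that
$\theta\sigma-\nu_A$ has total variation at most $\eps$. By Birkhoff's theorem,
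$\frac1n\sum_{j<n}f^j_*\psi_*\nu_A\to\nu$. Lemma \ref{push} then gives a
positive closed current $S_\eps$, with $f_*S_\eps=d^mS_\eps$, such that
$T^m\wedge S_\eps-\nu$ has total variation at most $\eps$. In particular the
mass of $S_\eps$ tends to $1$ as $\eps\to0$. Any cluster value $S$ of the
$S_\eps$ belongs to $\Ical_m$ and satisfies $T^m\wedge S=\nu$. This completes
the proof of Theorem \ref{leaf}. \qed

\subsection{Proof of Theorem \ref{th3} and of the corollary}

Let $\nu$ be invariant with $\nu(J_{p+1})=0$. Almost every ergodic component
$\nu'$ also satisfies $\nu'(J_{p+1})=0$. If $\nu'$ has positive entropy, it has
a positive exponent by Ruelle's inequality \cite{Ru}, and Theorem \ref{leaf}
and Lemma \ref{slice} give
$$h_{\nu'}(f)\le q\log d\le p\log d .$$
So $h_\nu(f)\le p\log d$. If $\nu=T^p\wedge S$, equality holds by Theorem
\ref{th1}.

Conversely, suppose $h_\nu(f)=p\log d$. Then almost every $\nu'$ has entropy
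$p\log d$, so that $q=p$ and we are in the equality case of Theorem
\ref{leaf}. Hence $\nu'$ has exactly $p$ positive exponents and belongs to
$\{T^p\wedge S:S\in\Ical_p\}$. This set is compact and convex, so it contains
$\nu$. Finally $\chi_p\ge\frac12\log d$ by Theorem \ref{th2}. This proves
Theorem \ref{th3}.

For the first point of the corollary, apply Theorem \ref{th3} to the ergodic
components of $T^p\wedge S$ which give no mass to $J_{p+1}$; they have entropy
$p\log d$ by Theorem \ref{th1}. The second point holds because an ergodic
measure gives mass $0$ or $1$ to $J_{p+1}$.

For the third, write the attracting set as $\bigcap_nf^n(U)$, with $U$ open and
$f(\overline U)\subset U$. It suffices to show that $U\cap J_{p+1}=\emptyset$.
Otherwise, by slicing, $U$ contains a ball of dimension $p+1$ on which
$T^{p+1}$ does not vanish. Lemma \ref{push} gives, after normalization, a
current of $\Ical_{p+1}$ supported on the attracting set. By Theorem
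\ref{th1}, the topological entropy of that set is at least $(p+1)\log d$, a
contradiction. \qed

\section{Some examples}\label{examples}

Let $1\le p<k$. The first example is a variant of that of \cite{DT2}. On
$\Cc^{k-p}\times\Cc^p$, consider
$$f(z,w)=(R(z_1),\dots,R(z_{k-p}),w_1^d,\dots,w_p^d),\qquad
R(z)=\alpha z+z^d .$$
Let $S$ be the current of integration on the closure of $\{z=0\}$. Then
$T^p\wedge S$ is the Haar measure of the torus $\{z=0,\ |w_i|=1\}$, and its
exponents are $\log d$ ($p$ times) and $\log|\alpha|$ ($k-p$ times). If $0$ is
a Siegel point of $R$, the Green function depends only on $w$ near the torus,
which is thus disjoint from $J_{p+1}$. So $\chi_{p+1}=0$ occurs in Theorem
\ref{th3}. If $|\alpha|>1$, all the exponents are positive. So the restriction
to the complement of $J_{p+1}$ is necessary.

Next, let $[P_0:\dots:P_p]$ be a Latt\`es map of $\Pp^p$ of degree $d$ and
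$f=[P_0:\dots:P_p:z_{p+1}^d:\dots:z_k^d]$. Near the invariant subspace $\Pp^p$,
the current $T$ is pulled back from $\Pp^p$, so $T^{p+1}=0$ there. The
equilibrium measure of the Latt\`es map has entropy $p\log d$ and
$\chi_p=\frac12\log d$. The lower bound in Theorem \ref{th3} is therefore
attained.

Finally, the hypothesis on the entropy is needed. Repelling points outside
$J_2$ are known to exist (see \cite{HP}). Here is an expanding set outside
$J_2$ whose entropy is $\log(d-1)$, for any $d\ge3$. Consider the endomorphism
of $\Pp^2$ given by
$$f(z,w)=(\delta z^d+w^{d-1},\ z+\eps w^d),\qquad0<\eps\ll\delta\ll1 .$$
For $\delta=\eps=0$, the torus $|z|=|w|=1$ is a uniformly expanding, locally
maximal set of entropy $\log(d-1)$. It persists for small $\delta$ and $\eps$.
Take $r>2/\delta$ and $U=\{[z:w:t]:|w|<\max(|z|,r|t|)\}$. For $\eps=0$, the map
is holomorphic near $\overline U$ and sends $\overline U$ into $U$. Indeed the
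points at infinity go to $[1:0:0]$, the second coordinate of the image has
modulus less than $r$ if $|z|<r$, and $|\delta z^d+w^{d-1}|>|z|$ if $|z|\ge r$.
So $f(\overline U)\subset U$ for small $\eps$. The preimages of a generic point
outside $U$ stay outside $U$ and equidistribute to $\mu$, whence
$U\cap J_2=\emptyset$. The expanding set lies in $U$ and carries a measure of
entropy $\log(d-1)$ with two positive exponents.

\section{Appendix: the graph transform}

We check (G1) and (G2), using only the map $F=F_\hx$ and not its inverse. Write
$\rho=\rho(\hx)$ and $\rho_1=\rho(\hf\hx)$, and assume that $\gamma$ is so small
that $e^b-\gamma\ge e^\lambda>e^{4\gamma}$. Call a graph $\Gamma$ over
$\{|u|\le\rho\}$ \emph{admissible} if it is defined by a $1$-Lipschitz map
$\varphi$, holomorphic in the interior, with $\varphi(0)=0$.

By (P3), the images of two points of $\Gamma$ satisfy
$$|u_1-u_1'|\ge(e^b-\gamma)|u-u'|,\qquad|v_1-v_1'|\le(e^\gamma+\gamma)|u-u'|.$$
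So $F(\Gamma)$ is a $1$-Lipschitz graph and $F$ expands $\Gamma$ by at least
$e^\lambda$. Let $R^u$ be the first component of $R$. For $|u_1|\le\rho_1$, the
map $u\mapsto(A^u)^{-1}(u_1-R^u(u,\varphi(u)))$ is a contraction of
$\{|u|\le\rho\}$ into itself. Hence $F(\Gamma)$ contains an admissible graph
over $\{|u_1|\le\rho_1\}$, defined by a map $\varphi_1$.

Let $(u,v)\in Q(\rho)$ have image $(u_1,v_1)\in Q(\rho_1)$, and put
$\delta=|v-\varphi(u)|$. The point $(u_1',v_1')=F(u,\varphi(u))$ satisfies
$|u_1-u_1'|\le\gamma\delta$ and $|v_1-v_1'|\le(e^\gamma+\gamma)\delta$. It lies,
like $(u_1,\varphi_1(u_1))$, on the $1$-Lipschitz graph $F(\Gamma)$. So
$$|v_1-\varphi_1(u_1)|\le(e^\gamma+2\gamma)\delta\le e^{3\gamma}\delta .$$
It follows that $\varphi\mapsto\varphi_1$ contracts the bounded distance
$\sup_{u\ne0}|\varphi(u)-\varphi'(u)|/|u|$ by the factor
$e^{3\gamma-\lambda}<1$. The transforms of the zero graph at $\hf^{-n}\hx$
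therefore converge to an admissible graph $\Gamma_\hx$. It depends measurably
on $\hx$ and satisfies (G1) and (G2).

\end{document}
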